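\documentclass[11pt,a4paper]{article}
\usepackage{indentfirst,mathrsfs,amsfonts,amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{\bf Sharp loss of the exponential weight for the nonlocal (derivative) NLS in $E^s_\sigma$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nonlocal NLS for initial data with Fourier support in $[0,\infty)$ and finite norm
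$$
\|f\|_{E^s_\sigma}=\|\langle\xi\rangle^\sigma 2^{s|\xi|}\wh f(\xi)\|_{L^2},\qquad s,\sigma\in\R .
$$
Every such datum gives a global solution which lies in $E^{s(T)}_\sigma$ for $|t|\le T$, with $|s(T)|=o(T^{2/3})$. This rate is optimal, even for arbitrarily small data in $H^\infty$. We also find the optimal rate for data in $\dot H^{-\gamma}$, $0<\gamma<1/2$. At $\gamma=1/2$, and in particular when the Fourier support avoids the origin, the solution is bounded for all time in one fixed space $E^{s'}_\sigma$. Local well-posedness with no loss in $s$ holds if and only if $\sigma\ge-1/2$. For the nonlocal derivative NLS, every solution is bounded in a fixed space.
\end{abstract}

\section{Introduction}

The subject of this paper is the nonlocal nonlinear Schr\"odinger equation (NNLS)
\begin{equation}\label{NNLS}
\ii u_t+u_{xx}+\alpha u^2u^*=0,\qquad u(0)=u_0,
\end{equation}
where $u^*(t,x)=\bar u(t,-x)$, $(t,x)\in\R^2$ and $\alpha\in\R\setminus\{0\}$. We also treat the general nonlocal derivative NLS (gNdNLS)
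\begin{equation}\label{gNdNLS}
\ii u_t+u_{xx}+\alpha uu^*\partial_xu+\beta u^2\partial_xu^*=0,\qquad u(0)=u_0,
\end{equation}
in which $\alpha,\beta$ are arbitrary real numbers.

Equation \eqref{NNLS} is an integrable model due to Ablowitz and Musslimani \cite{AM}. Its conserved quantities are not coercive, and Genoud \cite{Ge} exhibited finite time blow-up from arbitrarily small $H^1$ data. For even data it becomes the cubic NLS. The latter is globally well-posed in $H^\sigma$ for $\sigma>-1/2$ \cite{HKV} and ill-posed for $\sigma\le-1/2$ \cite{Oh}.

Chen, Lu and Wang \cite{CLW} continued solutions of \eqref{NNLS} globally in the spaces $E^s_\sigma$. For $s\le0$, $-1/2<\sigma\le 0$ and $\supp\wh u_0\subset[0,\infty)$, they proved local existence and uniqueness in $E^s_\sigma$. If $s<0$ and there is a \emph{gap}, $\supp\wh u_0\subset[\varepsilon_0,\infty)$ with $\varepsilon_0>0$, their solution is global and
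\begin{equation}\label{CLWrate}
u\in L^\infty(0,2^{\sqrt j};E^{sj}_\sigma)\qquad\text{for all large }j .
\end{equation}
They obtained the same conclusion for \eqref{gNdNLS} when $\sigma>0$. Nakanishi and Wang \cite{NW} then proved global well-posedness for very general evolution equations in a space of distributions on the Fourier half-space. Their theorem needs no gap, and it contains the existence and uniqueness statements of the present paper. However, their space allows $\wh u(t)$ to grow arbitrarily fast, and the weights in their quantitative theorem decay at least like a Gaussian. So it does not locate the solution in the scale $E^s_\sigma$.

We determine how much of the exponential weight is really lost. The loss in \eqref{CLWrate} turns out to be unnecessary when there is a gap. Without a gap the loss can be much larger, and we find its optimal rate.

\subsection{Function spaces}

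We use $\wh f(\xi)=\frac1{2\pi}\int e^{-\ii x\xi}f(x)\,dx$, so that $\wh{fg}=\wh f*\wh g$ and $\wh{f^*}=\overline{\wh f}$. Let $\A$ be the space of all $f$ whose Fourier transform belongs to $L^2_{\rm loc}(\R)$ and is supported in $[0,\infty)$. It is a Fr\'echet algebra under the seminorms $\|\wh f\|_{L^2(0,R)}$. For $s,\sigma\in\R$ put
$$
E^s_{\sigma,+}=\{f\in\A:\ \|f\|_{E^s_\sigma}:=\|\langle\xi\rangle^\sigma2^{s\xi}\wh f\|_2<\infty\}.
$$
For $u_0\in\A$, both equations have a unique solution $u\in C(\R;\A)$; see \cite{NW} or Lemma \ref{ODE}. This is the solution meant in all statements below. By uniqueness it coincides with that of \cite{CLW}. We measure the loss by
$$
Y(f)=\inf\{y\ge0:\ e^{-y\xi}\wh f\in L^2\}.
$$
Thus $f\in E^s_\sigma$ for every $\sigma$ if $-s\ln2>Y(f)$, and for no $\sigma$ if $0\le-s\ln 2<Y(f)$. In this notation \eqref{CLWrate} gives $Y(u(t))=O(\ln^2t)$.

\subsection{Main results}

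The loss is governed by the low frequencies. For $0\le\gamma\le1/2$ we write $\|f\|_{\dot H^{-\gamma}}=\|\xi^{-\gamma}\wh f\|_2$ and consider the condition
\begin{equation}\label{Lgamma}
\int_0^1\xi^{-2\gamma}|\wh u_0(\xi)|^2\,d\xi<\infty .
\end{equation}
It is void for $\gamma=0$, and a gap implies it for $\gamma=1/2$. Set
$$
\nu=\nu(\gamma)=\frac{2}{3+2\gamma}.
$$

\begin{thm}\label{main1}
Let $s,\sigma\in\R$ and $u_0\in E^s_{\sigma,+}$, and let $u$ solve NNLS.
\begin{itemize}
\item[\rm(i)] If \eqref{Lgamma} holds with $0\le\gamma<1/2$, then $u\in C([-T,T];E^{s(T)}_\sigma)$ for all $T>0$, where $|s(T)|=o(T^\nu)$ as $T\to\infty$. In particular, for every $u_0\in E^s_{\sigma,+}$,
$$
Y(u(t))=o(|t|^{2/3}),\qquad |t|\to\infty .
$$
\item[\rm(ii)] If \eqref{Lgamma} holds with $\gamma=1/2$, then there is $s'\le s$ such that
\begin{equation}\label{fixed}
u\in C(\R;E^{s'}_\sigma),\qquad \sup_{t\in\R}\|u(t)\|_{E^{s'}_\sigma}\le2\|u_0\|_{E^{s'}_\sigma}.
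\end{equation}
If $\|\xi^{-1/2}2^{s\xi}\wh u_0\|_2$ is small in terms of $\alpha$ and $\sigma$, one can take $s'=s$.
\end{itemize}
\end{thm}

The rates in (i) cannot be improved, for either sign of $\alpha$.

\begin{thm}\label{main2}
Let $0\le\gamma<1/2$ and $r>0$.
\begin{itemize}
\item[\rm(i)] For $t\ge t_0(\alpha,\gamma,r)$, the solutions of NNLS satisfy
$$
\sup\{Y(u(t)):\ u_0\in\A,\ \|u_0\|_{\dot H^{-\gamma}}\le r\}\sim(rt)^\nu,
$$
with constants depending only on $\alpha$ and $\gamma$.
\item[\rm(ii)] Let $\omega$ be any positive function with $\omega(t)=o(t^\nu)$ as $t\to\infty$. There is $u_0$ with $\supp\wh u_0\subset[0,1]$ and $\|u_0\|_{\dot H^{-\gamma}}\le r$ such that
$$
\limsup_{t\to\infty}\,Y(u(t))/\omega(t)=\infty .
$$
\end{itemize}
\end{thm}

Next we identify the range of $\sigma$ for which nothing is lost over short times.

\begin{thm}\label{main3}
Let $s\in\R$.
\begin{itemize}
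\item[\rm(i)] If $\sigma\ge-1/2$, every point of $E^s_{\sigma,+}$ has a neighborhood on which the solution map of NNLS is continuous into $C([-T,T];E^s_\sigma)$, for some $T>0$.
\item[\rm(ii)] If $\sigma<-1/2$, there are data $u_{0,n}\to0$ in $E^s_{\sigma,+}$, with compact Fourier supports in $(0,\infty)$, and times $t_n\downarrow0$ such that $u_n(t_n)\notin E^s_{\sigma'}$ for every $\sigma'\in\R$.
\end{itemize}
\end{thm}

\begin{rem}\label{remarks}
\begin{itemize}
\item[(i)] The data in Theorem \ref{main2}(ii) belong to $H^\infty$ and to every $E^s_\sigma$. Taking $\omega=1$, we see that the solution stays in none of these spaces. So $\gamma=1/2$ is the exact threshold for \eqref{fixed}. Note that $\nu(\gamma)\to1/2$ as $\gamma\uparrow1/2$, whereas $Y(u(t))$ is bounded at $\gamma=1/2$.
\item[(ii)] For the data with a gap treated in \cite{CLW}, the solution also scatters in $E^{s'}_\sigma$; see Corollary \ref{scatter}.
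\item[(iii)] Theorem \ref{main3} includes the scaling critical space $H^{-1/2}$, where the problem without a support condition is ill-posed.
\item[(iv)] In general the upper limit in Theorem \ref{main2}(ii) cannot be replaced by a limit; see Remark \ref{limsup}.
\end{itemize}
\end{rem}

For the derivative equation no condition at low frequencies is needed.

\begin{thm}\label{main4}
Let $s,\sigma\in\R$ and $u_0\in E^s_{\sigma,+}$. The solution of gNdNLS satisfies \eqref{fixed} for some $s'\le s$. If $\|u_0\|_{E^s_0}$ is small in terms of $\alpha,\beta,\sigma$, one can take $s'=s$.
\end{thm}

\subsection{Main ideas}

Positive frequencies do not resonate, because $(\sum\xi_j)^2>\sum\xi_j^2$. Jaquette \cite{Ja} used this fact to construct quasiperiodic solutions of nonconservative NLS on the torus. We exploit it by moving the Duhamel integral into complex time. This gives a pointwise majorant for $\wh u$ which closes at the critical scaling, and it yields Theorems \ref{main1}(ii), \ref{main3}(i) and \ref{main4}.

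An element of $E^s_{\sigma,+}$ is a holomorphic function on a half-plane $\im z>y$. Below the critical low frequency condition, the problem for large $y$ is semiclassical. We use the phase-amplitude system of Grenier \cite{Gr} with a time-dependent analytic weight, as in Carles and Gallo \cite{CG}. It shows that singularities move up from height $y$ with a speed controlled by the amplitude of $u_0$ at that height. For $L^2$ data this amplitude is $o(y^{-1/2})$, and balancing $y$ against $ty^{-1/2}$ gives the exponent $2/3$.

For the lower bound we must produce true singularities, and not only large norms. The dispersionless limit has a singularity, but a priori the solutions could be holomorphic and very large near it. We exclude this with a tau function, built from the series of Rosales \cite{Ro} (see also \cite{PS} for Fredholm determinants as tau functions). For data of size $c$ we prove $\ln|\tau|\lesssim c^2$, which is exactly the order needed for a normal family argument. Finally, the Remez inequality allows us to superpose infinitely many scales without destroying the singularities already created.

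\subsection{Notations and organization}

We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ if also $B\lesssim A$. Constants may depend on $\alpha,\beta,\gamma$. The characteristic function of $I$ is $\chi_I$, and the flow of NNLS on $\A$ is $\cS(t)$. For $y\ge0$ let
$$
\|f\|_{W_y}=\int_0^\infty e^{-y\xi}|\wh f(\xi)|\,d\xi .
$$
This norm is submultiplicative, and it is lower semicontinuous on $\A$. If it is finite, then $f(z)=\int e^{\ii z\xi}\wh f(\xi)\,d\xi$ is holomorphic for $\im z>y$. If it is infinite, then $Y(f)\ge y$ by the Cauchy--Schwarz inequality.

Section \ref{upper} contains the upper bounds for NNLS, and Section \ref{lower} shows that they are optimal. Section \ref{deriv} deals with gNdNLS.

\section{Nonlocal NLS: upper bounds}\label{upper}

\subsection{Solutions in $\A$ and scalings}

\begin{lemma}\label{ODE}
Let $P$ be a polynomial map with $P(0)=0$, and let $U_0\in\A^d$. The system $U_t=P(U,U_x,U_{xx})$, $U(0)=U_0$, has a unique solution in $C(\R;\A^d)$. The solution is entire in $t$. It depends holomorphically on $U_0$, locally uniformly in $t$. If $\wh U_0=0$ on $[0,\varepsilon]$, the same is true of $\wh U(t)$.
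\end{lemma}

\begin{proof}
The restriction of $\wh{fg}$ to $[0,R]$ depends only on the restrictions of $\wh f$ and $\wh g$. For the norm $\|f\|=\|e^{-y\xi}\wh f\|_{L^2(0,R)}$ we have $\|fg\|\le R^{1/2}\|f\|\|g\|$ and $\|f_x\|\le R\|f\|$. So on $[0,R]$ the system is a polynomial ODE in a Banach space. Its vector field is bounded by $K\|U\|$ for $\|U\|\le1$, with $K$ independent of $y$. Given $T$, take $y$ so large that $\|U_0\|<e^{-KT}$. Then the solution exists on the complex disc $|t|\le T$ and is holomorphic in $t$ and $U_0$. By uniqueness the solutions for different $R$ are compatible. The last assertion is uniqueness for $R=\varepsilon$.
\end{proof}

The Taylor series of $\wh U$ in $t$ converges absolutely in every $L^2(0,R)$. Hence $\wh U(t,\xi)$ is entire in $t$ for almost every $\xi$, and $\sup_{|t|\le T}|\wh U(t,\cdot)|\in L^2_{\rm loc}$. This justifies the pointwise computations below.

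We apply the lemma to
\begin{equation}\label{sys}
\ii u_t+u_{xx}+\alpha u^2v=0,\qquad -\ii v_t+v_{xx}+\alpha v^2u=0 .
\end{equation}
If $(u,v)$ is a solution, so is $(v^*,u^*)$. Thus $v_0=u_0^*$ gives $v=u^*$ for real $t$, which is NNLS, and $\wh v(t,\xi)=\overline{\wh u(\bar t,\xi)}$ for complex $t$. The transformations
\begin{equation}\label{sym}
\wh u(t,\xi)\mapsto2^{s\xi}\wh u(t,\xi)\quad(s\in\R),\qquad \wh u(t,\xi)\mapsto\wh u(t/L^2,L\xi)\quad(L>0)
\end{equation}
map solutions of NNLS to solutions.

\subsection{Trilinear estimate}

For $0<T<\infty$ and $m\ge0$ on $(0,\infty)$, define
$$
\cT m(\xi)=\int_0^{2\xi/3}\min\Big(T,\frac1{\xi\eta}\Big)(m*m)(\eta)\,m(\xi-\eta)\,d\eta .
$$

\begin{lemma}\label{major}
Let $u$ solve NNLS. Let $Q=\{t:\ |\re t|\le T,\ |\im t|\le T\}$ and
$$
m(\xi)=\sup_{t\in Q}e^{-\xi^2|\im t|}|\wh u(t,\xi)| .
$$
Then $m\le|\wh u_0|+12|\alpha|\,\cT m$ almost everywhere.
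\end{lemma}

\begin{proof}
Duhamel's formula reads
$$
\wh u(t,\xi)=e^{-\ii t\xi^2}\wh u_0(\xi)+\ii\alpha\int_{\xi_1+\xi_2+\xi_3=\xi}\int_0^te^{-\ii(t-t')\xi^2}\wh u(t',\xi_1)\wh u(t',\xi_2)\wh v(t',\xi_3)\,dt' .
$$
For $t\in Q$ we integrate in $t'$ along the polygon $0\to\ii T\to\re t+\ii T\to t$. Put $\Omega=\xi^2-\xi_1^2-\xi_2^2-\xi_3^2$. On this path, either $\im t'\ge0$ or $\im t\le\im t'<0$. In both cases $\im t-\im t'+|\im t'|\le|\im t|$, so the integrand is bounded by
$$
e^{\xi^2|\im t|}e^{-\Omega|\im t'|}m(\xi_1)m(\xi_2)m(\xi_3).
$$
The integral of $e^{-\Omega|\im t'|}$ along the path is at most
$$
3\int_0^Te^{-\Omega p}\,dp+Te^{-\Omega T}\le4\min(T,1/\Omega).
$$
The resulting bound is symmetric in the $\xi_j$. At the cost of a factor $3$ we may assume that $\xi_1$ is the largest. Then $\eta=\xi_2+\xi_3\le2\xi/3$ and $\xi_1\eta\ge\xi_2^2+\xi_3^2$. Hence $\Omega=2\xi_1\eta+2\xi_2\xi_3\ge\xi_1\eta+\eta^2=\xi\eta$.
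\end{proof}

For $0<T\le\infty$ put
$$
[F]_T=\sup_{N>T^{-1/2}}\frac1N\int_0^N|F(\xi)|\,d\xi .
$$
A measurable weight $q>0$ on $(0,\infty)$ is called \emph{$B$-admissible} if it is bounded on bounded sets and $q(\xi)\le Bq(\xi')$ whenever $\xi/3\le\xi'\le\xi$.

\begin{prop}\label{apriori}
For $B\ge1$ there is $\varepsilon_B=\varepsilon_B(\alpha)>0$ with the following property. If $0<T\le\infty$ and $[\wh u_0]_T\le\varepsilon_B$, then for every $B$-admissible $q$,
$$
\Big\|q\sup_{t\in\R,\ |t|\le T}|\wh u(t)|\Big\|_2\le2\|q\wh u_0\|_2 .
$$
\end{prop}

\begin{proof}
By monotone convergence we may assume $T<\infty$. We first show that for any $m\ge0$,
\begin{equation}\label{tri}
[\cT m]_T\lesssim[m]_T^3,\qquad\|q\,\cT m\|_2\lesssim B[m]_T^2\|qm\|_2 .
\end{equation}
For $N\in2^{\mathbb Z}$ let $k_N(\eta)=\chi_{[0,2N]}(\eta)\min(T,(N\eta)^{-1})(m*m)(\eta)$. We have $\int_0^pm*m\le p^2[m]_T^2$ for $p\ge T^{-1/2}$. So the region $\eta\le T^{-1/2}$ contributes at most $[m]_T^2$ to $\|k_N\|_1$. The region $p\le\eta\le2p$, with $p=2^jT^{-1/2}\le2N$ and $j\ge0$, contributes at most $4pN^{-1}[m]_T^2$. Therefore $\|k_N\|_1\lesssim[m]_T^2$. On $[N,2N)$,
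$$
\cT m\le k_N*(m\chi_{[N/3,2N)}),\qquad q\,\cT m\le B\,k_N*(qm\chi_{[N/3,2N)}).
$$
Young's inequality in $L^1$ and in $L^2$, followed by summation in $N$, gives \eqref{tri}.

Now take $m$ from Lemma \ref{major}, and let $m_R=m\chi_{[0,R]}\in L^2$. Then $m_R\le|\wh u_0|+12|\alpha|\cT m_R$. The function $R\mapsto[m_R]_T$ is continuous and vanishes at $0$. If $\varepsilon_B$ is small, the first bound in \eqref{tri} and a continuity argument give $[m_R]_T\le2\varepsilon_B$ for all $R$. The second bound then gives $\|qm_R\|_2\le\|q\wh u_0\|_2+\frac12\|qm_R\|_2$. Since $\|qm_R\|_2$ is finite, we conclude by letting $R\to\infty$.
\end{proof}

\subsection{Phase-amplitude estimate}

Given data $(u_0,v_0)$ for \eqref{sys}, let $(a,b,w)$ be the solution in $\A^3$ of
\begin{equation}\label{Gren}
\begin{gathered}
a_t+2wa_x+w_xa=\ii a_{xx},\qquad b_t+2wb_x+w_xb=-\ii b_{xx},\\
w_t=(\alpha ab-w^2)_x,\qquad (a,b,w)|_{t=0}=(u_0,v_0,0).
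\end{gathered}
\end{equation}
Put $\phi=\int_0^t(\alpha ab-w^2)\,dt'$, so that $\phi_x=w$. The power series of $e^{\pm\ii\phi}-1$ converge in $\A$. Substitution shows that $(ae^{\ii\phi},be^{-\ii\phi})$ solves \eqref{sys}. By uniqueness this pair equals $(u,v)$, and therefore $uv=ab$.

\begin{prop}\label{speed}
Suppose that $|\alpha|^{1/2}(\|u_0\|_{W_y}+\|v_0\|_{W_y})\le M<\infty$, and let $y_T=y+2MT$. Then for real $|t|\le T$,
\begin{align}
&\|w(t)\|_{W_{y_T}}+|\alpha|^{1/2}\big(\|a(t)\|_{W_{y_T}}+\|b(t)\|_{W_{y_T}}\big)\le M,\label{abw}\\
&\|e^{-y_T\xi}\wh u(t)\|_p\le e^{M^2T}\|e^{-y_T\xi}\wh u_0\|_p,\qquad p=1,2.\label{ubound}
\end{align}
\end{prop}

\begin{proof}
Let $t\ge0$; negative times are treated in the same way. The dispersive terms in \eqref{Gren} do not change $|\wh a|$ and $|\wh b|$. Hence
$$
\partial_t|\wh a|\le2\xi\,|\wh w|*|\wh a|,\quad\partial_t|\wh b|\le2\xi\,|\wh w|*|\wh b|,\quad\partial_t|\wh w|\le\xi\big(|\wh w|*|\wh w|+|\alpha|\,|\wh a|*|\wh b|\big).
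$$
So $m=|\wh w|+|\alpha|^{1/2}(|\wh a|+|\wh b|)$ satisfies $\partial_tm\le\xi\,m*m$. For $Z(t)=\int_0^Re^{-y_t\xi}m\,d\xi$ we obtain
$$
Z'\le2(Z-M)\int_0^R\xi e^{-y_t\xi}m\,d\xi,\qquad Z(0)\le M .
$$
By Gronwall's inequality $Z\le M$, and $R\to\infty$ gives \eqref{abw}. In particular $\|\alpha uv\|_{W_{y_T}}\le M^2$. Now regard the first equation of \eqref{sys} as a linear equation for $u$ with potential $\alpha uv$. Young's and Gronwall's inequalities on $[0,R]$ give \eqref{ubound}.
\end{proof}

For NNLS it follows that, whenever $e^{-y\xi}\wh u_0\in L^1\cap L^2$,
\begin{equation}\label{Ybound}
Y(u(t))\le y+4|\alpha|^{1/2}\|u_0\|_{W_y}|t| .
\end{equation}

\subsection{Proofs of Theorem \ref{main1} and Theorem \ref{main3}(i)}

\begin{proof}[Proof of Theorem \ref{main1}]
(i) For any $\varepsilon\in(0,1)$ and large $y$, the Cauchy--Schwarz inequality gives
$$
\|u_0\|_{W_y}\le Cy^{-1/2-\gamma}\|\xi^{-\gamma}\wh u_0\|_{L^2(0,\varepsilon)}+O(e^{-\varepsilon y/2}).
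$$
Thus $\|u_0\|_{W_y}=o(y^{-1/2-\gamma})$. Apply Proposition \ref{speed} with $M=2|\alpha|^{1/2}\|u_0\|_{W_y}$ and $y=\varepsilon T^\nu$. Since $\nu(3/2+\gamma)=1$, we have $y_T=\varepsilon T^\nu+o(T^\nu)$. As $\varepsilon$ is arbitrary, we can choose $y=y(T)$ so that $e^{-y\xi}\wh u_0\in L^1\cap L^2$ and $y_T=o(T^\nu)$. By \eqref{ubound}, $e^{-y_T\xi}\wh u(t)$ is bounded in $L^2$ for $|t|\le T$. Together with continuity in $\A$, this gives the assertion with $s(T)=-(y_T+1)/\ln2$.

(ii) We have $[2^{s'\xi}\wh u_0]_\infty\le\|\xi^{-1/2}2^{s'\xi}\wh u_0\|_2$. By dominated convergence the right side tends to $0$ as $s'\to-\infty$. Apply Proposition \ref{apriori}, with $T=\infty$ and $q=\langle\xi\rangle^\sigma$, to the solution $2^{s'\xi}\wh u$. We get
\begin{equation}\label{envelope}
\Big\|\langle\xi\rangle^\sigma2^{s'\xi}\sup_{t\in\R}|\wh u(t)|\Big\|_2\le2\|u_0\|_{E^{s'}_\sigma}.
\end{equation}
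Continuity in time follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}(i)]
By \eqref{sym} we may take $s=0$. For $T\le1$ we have $[\wh f]_T\lesssim\|f\|_{H^{-1/2}}$. Also $[\wh f]_T\to0$ as $T\to0$ when $\wh f\in L^1$, and hence by density for every $f\in E^0_{-1/2,+}$. So for small $T$ the hypothesis of Proposition \ref{apriori}, with $B=3^{|\sigma|+1}$, holds on a neighborhood of the given datum. The weight $\langle\xi\rangle^\sigma$ shows that the solutions belong to $C([-T,T];H^\sigma)$.

Let $u_{0,n}\to u_0$ in this neighborhood. The weights $q_R=\langle\xi\rangle^\sigma\min(1,\xi/R)$ are $B$-admissible, and $\sup_n\|q_R\wh u_{0,n}\|_2\to0$ as $R\to\infty$. Hence the part of $u_n(t)$ with $\xi>R$ is small in $H^\sigma$, uniformly in $n$ and $|t|\le T$. The part with $\xi\le R$ converges by Lemma \ref{ODE}.
\end{proof}

\begin{rem}\label{limsup}
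Let $u_0\in E^s_{\sigma,+}$. The Laplace transform is bounded on $L^2(0,\infty)$, so $y\mapsto\|u_0\|_{W_y}$ is square integrable near infinity. Hence $\|u_0\|_{W_y}\le(y\ln y)^{-1/2}$ along a sequence $y\to\infty$. At the times $t=y^{3/2}(\ln y)^{1/2}$, \eqref{Ybound} gives $Y(u(t))\lesssim t^{2/3}(\ln t)^{-1/3}$. This proves Remark \ref{remarks}(iv).
\end{rem}

\section{Nonlocal NLS: optimality}\label{lower}

\subsection{Linearization for data with a gap}

Put $\kappa=\alpha/2$. Let $F\in L^2_{\rm loc}$ be supported in $[\varepsilon_0,\infty)$, where $\varepsilon_0>0$. Write $F_j=F(\xi_j)$ for odd $j$, $F_j=\overline{F(\xi_j)}$ for even $j$, and $\Xi_j=\xi_1+\dots+\xi_j$. Define
\begin{align*}
\Phi(F)(\xi)&=\sum_{n\ge0}\kappa^n\int_{\Xi_{2n+1}=\xi}\frac{F_1\cdots F_{2n+1}}{\prod_{j=1}^{2n}(\xi_j+\xi_{j+1})},\\
\Psi(F)(\xi)&=\sum_{n\ge0}(-\kappa)^n\int_{\Xi_{2n+1}=\xi}\frac{F_1\cdots F_{2n+1}}{\prod_{j=1}^{2n}D_j},\qquad
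D_j=\begin{cases}\Xi_j,&j\text{ even},\\ \xi-\Xi_j,&j\text{ odd}.\end{cases}
\end{align*}
The integrals are taken with respect to $d\xi_1\cdots d\xi_{2n}$, and the terms with $n=0$ equal $F(\xi)$. Both sums are locally finite, and all denominators are bounded below. The series $\Phi$ is that of Rosales \cite{Ro}, and $\Psi$ plays the role of the direct scattering map. Transforms of this kind for potentials with only positive frequencies go back to Gasymov \cite{Ga}. We verify the identities that we need.

\begin{lemma}\label{linear}
If $u_0\in\A$, $\supp\wh u_0\subset[\varepsilon_0,\infty)$ and $F=\Psi(\wh u_0)$, then $\wh u(t)=\Phi(e^{-\ii t\xi^2}F)$.
\end{lemma}

\begin{proof}
{\it Step 1: $\Phi(e^{-\ii t\xi^2}F)$ solves NNLS.} For even $j$ we have
$$
2\Xi_j(\xi_j+\xi_{j+1})=\Xi_{j+1}^2-\Xi_{j-1}^2+\xi_j^2-\xi_{j+1}^2,\qquad\Xi_j=\sum_{i<j,\ i\text{ odd}}(\xi_i+\xi_{i+1}).
$$
Summing over $j=2,4,\dots,2n$ gives
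\begin{equation}\label{phase}
\Xi_{2n+1}^2-\sum_{j=1}^{2n+1}(-1)^{j+1}\xi_j^2=2\sum_{\substack{i<j\le2n\\ i\text{ odd},\ j\text{ even}}}(\xi_i+\xi_{i+1})(\xi_j+\xi_{j+1}).
\end{equation}
The operator $\ii\partial_t-\xi^2$ multiplies the $n$-th integrand by the negative of \eqref{phase}. Each pair $(i,j)$ cancels two denominators and cuts the chain $\xi_1,\dots,\xi_{2n+1}$ into three blocks of odd length. Each such splitting occurs exactly once. The sum is therefore $-2\kappa\,\Phi*\overline\Phi*\Phi$, as required.

{\it Step 2: $\Psi=\Phi^{-1}$.} The restriction of $\Phi(F)-F$ to $[0,R+2\varepsilon_0]$ depends only on $F|_{[0,R]}$. So $\Phi$ is a bijection, and it suffices to prove $\Psi(\Phi(F))=F$. Let $n\ge1$ and $d_j=(\xi_j+\xi_{j+1})/D_j$. For $0\le j\le 2n$, consider the products
$$
(-1)^{\lfloor l/2\rfloor}d_{j_1}\cdots d_{j_l},\qquad1\le j_1<\dots<j_l\le j,\quad j_i\equiv i\pmod2 .
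$$
Let $E_j$ be their sum over even $l\ge0$, and let $O_j$ be their sum over odd $l$. The term of degree $2n+1$ in $\Psi(\Phi(F))$ is the $n$-th term of $\Phi(F)$ with its integrand multiplied by $E_{2n}$; the indices $j_i$ mark the ends of the blocks. We have $E_0=1$, $O_0=0$ and
$$
O_{2k+2}=O_{2k}+d_{2k+1}E_{2k},\qquad E_{2k+2}=E_{2k}-d_{2k+2}O_{2k+2}.
$$
By induction,
$$
O_{2k}=\frac{\Xi_{2k}}{\xi-\xi_1},\qquad E_{2k}=\frac{\xi-\Xi_{2k+1}}{\xi-\xi_1}.
$$
Thus $E_{2n}=0$. The lemma now follows from uniqueness.
\end{proof}

\begin{cor}\label{scatter}
Let $u_0\in E^s_{\sigma,+}$ have a gap, and let $s'$ be as in \eqref{envelope}. Then $e^{-\ii t\partial_x^2}u(t)$ converges in $E^{s'}_\sigma$ as $|t|\to\infty$.
\end{cor}

\begin{proof}
For $n\ge1$ the phase \eqref{phase} is a nonconstant polynomial on the hyperplane $\Xi_{2n+1}=\xi$. So it maps Lebesgue measure to an absolutely continuous measure. By Lemma \ref{linear} and the Riemann--Lebesgue lemma, $e^{\ii t\xi^2}\wh u(t,\xi)\to F(\xi)$ for almost every $\xi$. Now use \eqref{envelope} and dominated convergence.
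\end{proof}

\subsection{Estimate of the tau function}

The next result turns the absence of singularities into a quantitative bound.

\begin{prop}\label{tau}
Let $u_0\in\A$, $\supp\wh u_0\subset[1,\infty)$ and $\|u_0\|_{W_1}\le c$, where $c\ge1$. Suppose that $\|u(t)\|_{W_2}<\infty$ for some $t\in\R$. Then there is a holomorphic function $\ell$ on $\{\im z>2\}$ such that
$$
\ell''=\kappa\,u(t)u^*(t),\qquad\re\ell\le Cc^2,\qquad\ell,\ell'\to0\ \text{ as }\im z\to\infty .
$$
The constant $C$ depends only on $\alpha$.
\end{prop}

\begin{proof}
Let $F=e^{-\ii t\xi^2}\Psi(\wh u_0)$ and $\Lambda=\max(1,|\kappa|^{1/2}c)$.

{\it Step 1: the size of $F$.} For $N\in\{1,2,4,\dots\}$ we claim that
\begin{equation}\label{MN}
M_N:=|\kappa|^{1/2}\int_N^{2N}e^{-2\xi}|F|\,d\xi\le\exp\big(5\sqrt{\Lambda N}-N\big).
\end{equation}
Since $\xi_j\ge1$, the denominator in the $n$-th term of $\Psi(\wh u_0)$ is at least $(2^nn!)^2$. This term vanishes on $[N,2N)$ unless $n<N$. Hence, for any $p\ge1$,
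$$
M_N\le e^{-N}\sum_{n<N}\frac{\Lambda^{2n+1}}{(n!)^2}\le e^{-N}p^{2N}\sum_{n\ge0}\frac{(\Lambda/p)^{2n+1}}{(n!)^2}\le e^{-N}p^{2N}e^{3\Lambda/p}.
$$
The choice $p=\max(1,\sqrt{\Lambda/N})$ proves \eqref{MN}.

{\it Step 2: the determinant.} For $\im z>2$ set $d\mu=e^{\ii z\xi}F(\xi)\,d\xi$ and $d\tilde\mu=e^{\ii z\eta}\overline{F(\eta)}\,d\eta$. Define
$$
\tau(z)=\sum_{n\ge0}\frac{(-\kappa)^n}{(n!)^2}\iint\Big[\det\Big(\frac1{\xi_i+\eta_j}\Big)_{i,j\le n}\Big]^2d\mu^{\otimes n}(\xi)\,d\tilde\mu^{\otimes n}(\eta).
$$
The entries of the matrix are the inner products of $e^{-\xi_ix}$ and $e^{-\eta_jx}$ in $L^2(0,\infty)$. By the Cauchy--Schwarz inequality for Gram determinants, its squared determinant is at most $\Delta(\xi)\Delta(\eta)$, where by Cauchy's formula
$$
\Delta(\xi)=\det\Big(\frac1{\xi_i+\xi_j}\Big)=\prod_i\frac1{2\xi_i}\prod_{i<j}\Big(\frac{\xi_i-\xi_j}{\xi_i+\xi_j}\Big)^2 .
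$$
All factors are at most $1$. A pair of points in the same interval $[N,2N)$ gives a factor at most $1/9$. Sorting the points by dyadic intervals, we get
$$
|\tau|^{1/2}\le\sum_{n\ge0}\frac{|\kappa|^{n/2}}{n!}\int\Delta\,d|\mu|^{\otimes n}\le\prod_NH(M_N),\qquad H(M)=\sum_{k\ge0}\frac{M^k}{k!}3^{-k(k-1)}.
$$
Clearly $\ln H(M)\le M$. If $M\le e^X$ with $X\ge1$, then also $\ln H(M)\le1+X^2$, because $kX-k(k-1)\le X^2$ for all $k$. By \eqref{MN}, the first bound gives $\ln H(M_N)\le e^{-N/2}$ for $N\ge100\Lambda$. The second gives $\ln H(M_N)\le26\Lambda N$ for the other $N$. Summing over dyadic $N$, we find that $\tau$ is holomorphic and
\begin{equation}\label{taubound}
|\tau(z)|\le e^{C\Lambda^2},\qquad\im z>2 .
\end{equation}

{\it Step 3: the trace formula.} By Andr\'eief's identity, $\tau$ is the Fredholm determinant $\det(I-\kappa K)$ of the kernel
$$
K(\xi,\xi')=\int\frac{d\tilde\mu(\eta)}{(\xi+\eta)(\eta+\xi')}
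$$
with respect to $\mu$. For large $\im z$ both measures have small total variation. The usual expansion in traces then converges absolutely:
$$
\ln\tau=-\sum_{n\ge1}\frac{\kappa^n}n\int\frac{e^{\ii z\Xi_{2n}}F_1\cdots F_{2n}}{(\xi_{2n}+\xi_1)\prod_{j=1}^{2n-1}(\xi_j+\xi_{j+1})}\,d\xi_1\cdots d\xi_{2n}.
$$
Two derivatives in $z$ produce the factor $-\Xi_{2n}^2$. Write one copy of $\Xi_{2n}$ as $\sum_{j\text{ even}}(\xi_j+\xi_{j+1})$, with $\xi_{2n+1}=\xi_1$. By cyclic symmetry it may be replaced by $n(\xi_{2n}+\xi_1)$. Write the other copy as $\sum_{i\text{ odd}}(\xi_i+\xi_{i+1})$. It cuts the remaining chain into two blocks of odd length in all possible ways. By Lemma \ref{linear},
$$
(\ln\tau)''=\kappa\,u(t)u^*(t)\qquad\text{for large }\im z .
$$
By hypothesis the right side is holomorphic on $\{\im z>2\}$, so the identity extends to this half-plane. At a zero of $\tau$ the left side would have a double pole. Hence $\tau$ has no zeros there. The continuation $\ell$ of the above branch of $\ln\tau$ has the required properties, by \eqref{taubound}.
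\end{proof}

\subsection{Formation of singularities}

Let $\theta_0=e^2|\alpha|^{-1/2}$ and $\varphi_\delta=\delta^{-1}\chi_{[1,1+\delta]}$.

\begin{prop}\label{pole}
There is $\delta\in(0,1/2]$, depending only on $\alpha$, with the following property. Let $c\ge1/\delta$ and $\wh u_0=ch$, where $h\in L^2_{\rm loc}$ satisfies
$$
\supp h\subset[1,\infty),\qquad\int e^{-\xi}|h-\varphi_\delta|\,d\xi\le\delta .
$$
Then $\|u(\theta_0/c)\|_{W_2}=\infty$.
\end{prop}

\begin{proof}
Suppose not. Then for each $\delta=1/k$, $k\ge2$, there is a counterexample $u_k$ with parameter $c_k\ge k$. Note that $\|u_k(0)\|_{W_1}\le c_k$.

{\it Step 1: the dispersionless limit.} Let $(a_k,b_k,w_k)$ solve \eqref{Gren} with data $(u_k(0),u_k(0)^*,0)$. For $0\le\theta\le\theta_0$ put
$$
(A_k,B_k,J_k)(\theta)=c_k^{-1}(a_k,b_k,w_k)(\theta/c_k),\qquad\rho_k=A_kB_k .
$$
By \eqref{abw} with $y=1$ and $M=2|\alpha|^{1/2}c_k$, these functions are uniformly bounded in $W_{y_*}$, where $y_*=1+4e^2$. Their Fourier supports lie in $[1,\infty)$. So they are holomorphic and uniformly $O(e^{-\im z})$ on $\{\im z>y_*\}$. By \eqref{Gren},
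$$
\partial_\theta\rho_k+2(\rho_kJ_k)'=\ii c_k^{-1}(A_k''B_k-A_kB_k''),\qquad\partial_\theta J_k=(\alpha\rho_k-J_k^2)' ,
$$
where $'$ denotes $\partial_z$. Moreover $\rho_k(0,z)\to e^{2\ii z}$ and $J_k(0,z)=0$. By Cauchy's estimates and the Arzel\`a--Ascoli theorem, a subsequence of $(\rho_k,J_k)$ converges locally uniformly on $[0,\theta_0]\times\{\im z>y_*\}$. The limit $(\rho,J)$ is $O(e^{-\im z})$ and solves
\begin{equation}\label{euler}
\rho_\theta+2(\rho J)'=0,\qquad J_\theta=(\alpha\rho-J^2)',\qquad(\rho,J)|_{\theta=0}=(e^{2\ii z},0).
\end{equation}

{\it Step 2: the limit is singular.} Let $G=(G_1,G_2)=(\rho,J)(\theta,z+\pi)-(\rho,J)(\theta,z)$, which vanishes at $\theta=0$. Suppose that $G=O(e^{-j\im z})$ as $\im z\to\infty$, uniformly in $\theta$ and $\re z$. The first equation in \eqref{euler} and Cauchy's estimates give $G_1=O(e^{-(j+1)\im z})$. The second equation then gives the same bound for $G_2$. So $e^{-\ii jz}G$ is bounded for every $j$. By the Phragm\'en--Lindel\"of principle, $|G|\le Ce^{-j(\im z-y_*)}$ with $C$ independent of $j$. Thus $G=0$.

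It follows that $\rho$ and $J$ are power series in $\zeta=e^{2\ii z}$ without constant terms. Solving \eqref{euler} term by term, we obtain
$$
\rho=\sum_{n\ge1}R_n\alpha^{n-1}\theta^{2n-2}\zeta^n,\qquad J=\ii\sum_{n\ge1}V_n\alpha^n\theta^{2n-1}\zeta^n,
$$
where $R_1=1$ and
$$
(n-1)R_n=2n\sum_{j=1}^{n-1}R_jV_{n-j},\qquad(2n-1)V_n=2n\Big(R_n+\sum_{j=1}^{n-1}V_jV_{n-j}\Big).
$$
All these numbers are positive, and $V_1=2$. Hence $R_n\ge2R_{n-1}V_1$, so that $R_n\ge4^{n-1}$. Since $|\alpha|\theta_0^2=e^4$, the series for $\rho(\theta_0)$ has radius of convergence at most $e^{-4}/4$. A holomorphic extension of $\rho(\theta_0)$ to $\{\im z>2\}$ would be $\pi$-periodic, and would make the series converge for $|\zeta|<e^{-4}$. So no such extension exists.

{\it Step 3: the contradiction.} Apply Proposition \ref{tau} to $u_k$ at time $\theta_0/c_k$, and divide the resulting function by $c_k^2$. We get holomorphic functions $\ell_k$ on $\{\im z>2\}$ with $\re\ell_k\le C$ and $\ell_k''=\kappa\rho_k(\theta_0)$. Integrating twice from $\ii\infty$ and using Step 1, we see that $\ell_k(\ii y_*+\ii)$ is bounded. By the Borel--Carath\'eodory inequality, $(\ell_k)$ is locally bounded on $\{\im z>2\}$. So is $(\rho_k(\theta_0))$. By Montel's theorem, $\rho(\theta_0)$ extends holomorphically to this half-plane. This contradicts Step 2.
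\end{proof}

From now on $\delta$ is this fixed number. Define $g_{c,L}$ by $\wh g_{c,L}(\xi)=c\varphi_\delta(L\xi)$. Then
\begin{equation}\label{gnorm}
\|g_{c,L}\|_{\dot H^{-\gamma}}\le\delta^{-1/2}cL^{\gamma-1/2},\qquad\|g_{c,L}\|_{W_0}=c/L .
\end{equation}
Rescaling Proposition \ref{pole} by \eqref{sym} gives the following statement.

\begin{cor}\label{scaled}
Let $L>0$, $c\ge1/\delta$ and $\lambda\in[1,1+\delta/2]$. Suppose that $f\in\A$ satisfies $\supp\wh f\subset[1/L,\infty)$ and $L\|f\|_{W_L}\le1/2$. Then
$$
\|\cS(\theta_0L^2/c)(f+\lambda g_{c,L})\|_{W_{2L}}=\infty .
$$
\end{cor}

\subsection{Persistence of singularities}

We use the Remez inequality (see \cite[Section 5.1]{BE}) in the following form. If $Q$ is a polynomial of degree at most $d$ and $I\subset[0,2]$ has measure $|I|>0$, then
\begin{equation}\label{remez}
\sup_{[0,2]}|Q|\le(8/|I|)^d\sup_I|Q| .
\end{equation}
The complex case follows from the real case applied to $\re(e^{\ii\vartheta}Q)$, $\vartheta\in\R$.

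\begin{lemma}\label{persist}
Let $f\in\A$, $\|f\|_{W_0}<\infty$, $t>0$, $0<y'<y$ and $0<\varepsilon<1$. Suppose that $\|\cS(t)f\|_{W_y}=\infty$. Then there is $\eta>0$ such that for all $g\in\A$ with $\|g\|_{W_0}\le\eta$,
$$
\big|\{\lambda\in[0,2]:\ \|\cS(t)(f+\lambda g)\|_{W_{y'}}<\infty\}\big|\le\varepsilon .
$$
\end{lemma}

\begin{proof}
For $\lambda\in\mathbb C$, let $U(\lambda)$ be the first component at time $t$ of the solution of \eqref{sys} with data $(f+\lambda g,f^*+\lambda g^*)$. It is entire in $\lambda$, and it equals $\cS(t)(f+\lambda g)$ for real $\lambda$. By Proposition \ref{speed} there are $y_+,K>0$, independent of $g$ and $\eta$, such that
$$
\|U(\lambda)\|_{W_{y_+}}\le K\qquad\text{for }|\lambda|\le1/\eta .
$$
Define $p>0$ by $p\ln(8/\varepsilon)=(y-y')/2$. Choose $\eta\le1/4$ with $(2\eta)^pe^{y_+}\le1$.

Suppose that the set in the statement has measure greater than $\varepsilon$. Then there are $K'<\infty$ and $I\subset[0,2]$ such that $|I|\ge\varepsilon$ and $\|U(\lambda)\|_{W_{y'}}\le K'$ on $I$. For an integer $j\ge1$ and a measurable function $\psi$ with $|\psi|\le1$, put
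$$
P(\lambda)=\int_{j-1}^j\psi(\xi)\,\wh{U(\lambda)}(\xi)\,d\xi .
$$
Then $|P|\le Ke^{y_+j}$ for $|\lambda|\le1/\eta$, and $|P|\le K'e^{y'j}$ on $I$. Let $Q$ be the Taylor polynomial of $P$ at $0$ of degree $\lfloor pj\rfloor$. By Cauchy's estimates, on $[0,2]$ we have
$$
|P-Q|\le2Ke^{y_+j}(2\eta)^{pj}\le2K .
$$
So \eqref{remez} gives
$$
|P(0)|=|Q(0)|\le(8/\varepsilon)^{pj}(K'e^{y'j}+2K)\le(K'+2K)e^{(y+y')j/2}.
$$
Take the supremum over $\psi$, multiply by $e^{-y(j-1)}$ and sum over $j$. We obtain $\|U(0)\|_{W_y}<\infty$, contrary to the hypothesis.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

For $\varepsilon,L>0$ we use the parameters
\begin{equation}\label{param}
c=\varepsilon L^{1/2-\gamma},\qquad t=\theta_0L^2/c,\qquad\text{so that}\quad L=(\varepsilon t/\theta_0)^\nu .
\end{equation}
By \eqref{gnorm}, $\|g_{c,L}\|_{\dot H^{-\gamma}}\le\delta^{-1/2}\varepsilon$.

\begin{proof}[Proof of (i)]
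If $\|u_0\|_{\dot H^{-\gamma}}\le r$, then $\|u_0\|_{W_y}\lesssim ry^{-1/2-\gamma}$. The upper bound follows from \eqref{Ybound} with $y=(rt)^\nu$. For the lower bound, take $\varepsilon=\delta^{1/2}r$ and $u_0=g_{c,L}$, with $c$ and $L$ determined from $t$ by \eqref{param}. For large $t$ we have $c\ge1/\delta$. Corollary \ref{scaled} then gives $Y(u(t))\ge2L\sim(rt)^\nu$.
\end{proof}

\begin{proof}[Proof of (ii)]
Start with $f_0=0$ and $r_0=r$. We construct $f_n=f_{n-1}+\lambda_ng_{c_n,L_n}$, times $t_n$ and numbers $0<r_n\le r_{n-1}$ such that:
\begin{itemize}
\item[(a)] $L_n\ge2$, $t_n\ge n$, $L_n\ge n\omega(t_n)$ and $\|f_n-f_{n-1}\|_{\dot H^{-\gamma}}\le2^{-n}r_{n-1}$;
\item[(b)] $\|\cS(t_k)f_n\|_{W_y}=\infty$ for $1\le k\le n$ and $y=(1+2^{k-n})L_k$;
\item[(c)] $\|\cS(t_k)f\|_{W_{L_k}}>n$ for $1\le k\le n$ and all $f\in\A$ with $\|f-f_n\|_{\dot H^{-\gamma}}\le r_n$.
\end{itemize}
Suppose that the first $n-1$ steps are done. Fix $\varepsilon=2^{-n-1}\delta^{1/2}r_{n-1}$ and let $L\to\infty$ in \eqref{param}. Since $\wh f_{n-1}$ has compact support in $(0,\infty)$,
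$$
c\to\infty,\quad t\to\infty,\quad L/\omega(t)\to\infty,\quad\|g_{c,L}\|_{W_0}\to0,\quad L\|f_{n-1}\|_{W_L}\to0 .
$$
Let $L_n=L$ be large, with corresponding $c_n$ and $t_n$. For every $\lambda_n\in[1,1+\delta/2]$, (a) holds, and Corollary \ref{scaled} gives (b) for $k=n$. For each $k<n$ we apply Lemma \ref{persist} to $f_{n-1}$. If $L_n$ is large enough, (b) holds for this $k$ unless $\lambda_n$ lies in a set of measure at most $\delta/(2n)$. These $n-1$ sets do not cover $[1,1+\delta/2]$, so a suitable $\lambda_n$ exists. Finally, (c) holds for small $r_n$. This follows from (b), the continuity of $\cS(t_k)$ on $\A$, and the lower semicontinuity of the norm.

By (a), $f_n$ converges in $\dot H^{-\gamma}$ to some $u_0$ with $\supp\wh u_0\subset[0,1]$, and $\|u_0-f_n\|_{\dot H^{-\gamma}}\le r_n$ for all $n\ge0$. In particular $\|u_0\|_{\dot H^{-\gamma}}\le r$. By (c), $\|u(t_k)\|_{W_{L_k}}=\infty$ for every $k$. Hence $Y(u(t_k))\ge L_k\ge k\omega(t_k)$.
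\end{proof}

\subsection{Ill-posedness}

\begin{proof}[Proof of Theorem \ref{main3}(ii)]
By \eqref{sym} we may take $s=0$. Let $c=1/\delta$, $u_0=g_{c,L}$ and $t=\theta_0L^2/c$. As $L\to0$ we have $t\to0$ and $\|u_0\|_{H^\sigma}\lesssim_\sigma L^{-1/2-\sigma}\to0$. By Corollary \ref{scaled}, $Y(u(t))\ge2L>0$. So $u(t)$ belongs to no Sobolev space.
\end{proof}

\section{General NdNLS}\label{deriv}

\begin{proof}[Proof of Theorem \ref{main4}]
Since $(\partial_xu)^*=-\partial_xu^*$, the pair $(u,u^*)$ solves a polynomial system, and Lemma \ref{ODE} applies as before. The first symmetry in \eqref{sym} is still valid, and $\|u_0\|_{E^{s'}_0}\to0$ as $s'\to-\infty$. So it suffices to prove \eqref{fixed} with $s'=0$ when $\|\wh u_0\|_2$ is small.

Define $m$ as in Lemma \ref{major}. The only change in the proof of that lemma is that $|\alpha|$ is replaced by the symbol of the nonlinearity, which is bounded by $(|\alpha|+|\beta|)\xi$. Since $\xi\min(T,(\xi\eta)^{-1})\le\eta^{-1}$, we get
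$$
m(\xi)\le|\wh u_0(\xi)|+12(|\alpha|+|\beta|)\int_0^{2\xi/3}\frac{(m*m)(\eta)}{\eta}\,m(\xi-\eta)\,d\eta .
$$
Let $m_R=m\chi_{[0,R]}$. By Hilbert's inequality,
$$
\int_0^\infty\frac{(m_R*m_R)(\eta)}{\eta}\,d\eta=\iint\frac{m_R(\xi)m_R(\xi')}{\xi+\xi'}\,d\xi\,d\xi'\le\pi\|m_R\|_2^2 .
$$
Hence, for every $B$-admissible weight $q$, Young's inequality gives
$$
\|qm_R\|_2\le\|q\wh u_0\|_2+12\pi(|\alpha|+|\beta|)B\,\|m_R\|_2^2\,\|qm_R\|_2 .
$$
Taking $q=1$, a continuity argument in $R$ gives $\|m_R\|_2\le2\|\wh u_0\|_2$. Taking $q=\langle\xi\rangle^\sigma$, we then get $\|qm_R\|_2\le2\|q\wh u_0\|_2$. Both bounds are uniform in $R$ and $T$. Letting $R,T\to\infty$ yields \eqref{envelope} with $s'=0$, and \eqref{fixed} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} M. J. Ablowitz and Z. H. Musslimani, Integrable nonlocal nonlinear Schr\"odinger equation, Phys. Rev. Lett. 110 (2013), 064105.

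\bibitem{BE} P. Borwein and T. Erd\'elyi, Polynomials and Polynomial Inequalities, Graduate Texts in Mathematics 161, Springer, 1995.

\bibitem{CG} R. Carles and C. Gallo, WKB analysis of generalized derivative nonlinear Schr\"odinger equations without hyperbolicity, arXiv:1612.04149.

\bibitem{CLW} J. Chen, Y. Lu and B. Wang, Global Cauchy problems for the nonlocal (derivative) NLS in $E^s_\sigma$, arXiv:2207.04485.

\bibitem{Ga} M. G. Gasymov, Spectral analysis of a class of second-order non-self-adjoint differential operators, Funct. Anal. Appl. 14 (1980), 11--15.

\bibitem{Ge} F. Genoud, Instability of an integrable nonlocal NLS, C. R. Math. Acad. Sci. Paris 355 (2017), 299--303.

\bibitem{Gr} E. Grenier, Semiclassical limit of the nonlinear Schr\"odinger equation in small time, Proc. Amer. Math. Soc. 126 (1998), 523--530.

\bibitem{HKV} B. Harrop-Griffiths, R. Killip and M. Visan, Sharp well-posedness for the cubic NLS and mKdV in $H^s(\R)$, Forum Math. Pi 12 (2024), e6.

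\bibitem{Ja} J. Jaquette, Quasiperiodicity and blowup in integrable subsystems of nonconservative nonlinear Schr\"odinger equations, arXiv:2108.00307.

\bibitem{NW} K. Nakanishi and B. Wang, Global wellposedness of general nonlinear evolution equations for distributions on the Fourier half space, arXiv:2401.09746.

\bibitem{Oh} T. Oh, A remark on norm inflation with general initial data for the cubic nonlinear Schr\"odinger equations in negative Sobolev spaces, Funkcial. Ekvac. 60 (2017), 259--277.

\bibitem{PS} Ch. P\"oppe and D. H. Sattinger, Fredholm determinants and the $\tau$ function for the Kadomtsev--Petviashvili hierarchy, Publ. RIMS Kyoto Univ. 24 (1988), 505--538.

\bibitem{Ro} R. R. Rosales, Exact solutions of some nonlinear evolution equations, Stud. Appl. Math. 59 (1978), 117--151; see also Part I of the author's Ph.D. thesis, California Institute of Technology, 1977.

\end{thebibliography}

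\end{document}
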